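\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Secant lines to varieties of reducible plane curves]{A Short Proof of the Classification of Defective Secant Line Varieties of Reducible Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\XX_{2,\lambda}$ be the variety of ternary forms that factor according to a partition $\lambda$. Catalisano, Geramita, Gimigliano and Shin determined when the secant line variety $\sigma_2(\XX_{2,\lambda})$ is defective. We prove their theorem, together with the value of the defect, by a single induction on the degree whose only initial case is $\lambda=[1,1]$. The proof needs no computer and is valid in every characteristic.
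\end{abstract}

\maketitle

\section{Introduction}

The study of plane curves that break up in a prescribed way goes back to Mammana \cite{M}. Let $k$ be an algebraically closed field and $R=k[x,y,z]$. Let $\lambda=[d_1,\dots,d_r]$ be a partition of $d$, with $r\ge2$ and $d_1\ge\dots\ge d_r\ge1$. The variety of \emph{$\lambda$-reducible curves} is
$$
\XX_{2,\lambda}=\{[F_1\cdots F_r]\mid 0\ne F_i\in R_{d_i}\}\subset\PP(R_d)=\PP^N,\qquad N=\binom{d+2}{2}-1 .
$$

Secant varieties were first studied for $\lambda=[1,\dots,1]$, by Arrondo and Bernardi \cite{AB}. For this partition Shin \cite{S} found the dimension of $\sigma_2(\XX_{2,\lambda})$, and Abo \cite{A} that of every higher secant variety. Catalisano, Geramita, Gimigliano and Shin \cite{CGGS} then settled the case of secant lines for all $\lambda$. Writing
$$
s=d_2+\dots+d_r,\qquad p=\sum_{2\le i<j\le r}d_id_j,
$$
they proved that $\sigma_2(\XX_{2,\lambda})$ is defective exactly when $d_1\ge s$ and $2p-3s>0$. The sequel \cite{CGGHMNS} treats more variables and higher secant varieties, and refers back to \cite{CGGS} for this result. We know of no other proof of it.

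The proof in \cite{CGGS} lowers the degree by splitting one and the same line off two reducible curves. When $d_1<s-1$, this puts more points on the line than B\'ezout's theorem needs, and the surplus conditions are lost. The descent must then stop at a list of initial cases. These are the partitions $[1,\dots,1]$, quoted from \cite{S,A}, and twelve others, checked with CoCoA.

In this paper we split off two different lines and let them come together, as in the differential Horace method of Alexander and Hirschowitz \cite{AH}. The new point is the choice of the limit line. We make it pass through one or two of the points where the two curves meet, and each of these points gives back a lost condition. With this gain the induction runs all the way down to $[1,1]$. The splitting of a line, the resulting inequality for $d_1\ge s-1$, and the forms that cause the defect are due to \cite[Remark 4.1, Lemmata 4.2 and 4.10]{CGGS}. We reprove what we use, and rely only on the classical theorems of Bertini, B\'ezout and Max Noether.

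Section 2 bounds the dimension of the secant line variety from both sides. In Section 3 we state the theorem and reduce it to one inequality, which is proved in Section 4. Section 5 displays the first steps of the induction, and Section 6 determines when the secant line variety fills $\PP^N$.

\section{Preliminaries}

Put $D=\sum_{i<j}d_id_j=d_1s+p$. We regard a product $F=F_1\cdots F_r$ of type $\lambda$ as given together with its factors, and call it \emph{admissible} if they are pairwise coprime. The differential of the multiplication map $\prod R_{d_i}\to R_d$ at $(F_1,\dots,F_r)$ has image
$$
T_F=\sum_{i=1}^r (F/F_i)\,R_{d_i}.
$$
Suppose that $F$ is admissible and $\sum A_iF/F_i=0$ with $A_i\in R_{d_i}$. Then $F_i$ divides $A_i$, so $A_i=c_iF_i$ for constants $c_i$ with sum zero. Hence $T_F$ has dimension
$$
n=\sum_{i=1}^r\binom{d_i+2}{2}-(r-1)=\binom{d+2}{2}-D .
$$
By unique factorization, the affine cone $C$ over $\XX_{2,\lambda}$ also has dimension $n$.

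The affine cone over $\sigma_2(\XX_{2,\lambda})$ is the closure of the image of the addition map $C\times C\to R_d$. The \emph{defect} is
$$
\delta_2=\min\{N,\,2n-1\}-\dim\sigma_2(\XX_{2,\lambda}),
$$
and $\sigma_2(\XX_{2,\lambda})$ is \emph{defective} if $\delta_2>0$.

Let $h(\lambda)$ be the minimum of $\dim(T_F\cap T_G)$ over all admissible $F,G$ of type $\lambda$. It is attained for general $F,G$, since $\dim(T_F+T_G)$ is lower semicontinuous. With the convention $R_j=0$ for $j<0$, we also set
$$
e(\lambda)=\binom{d+2}{2}-2D,\qquad b(\lambda)=\dim R_{d_1-s},\qquad \mu(\lambda)=\max\{e(\lambda),b(\lambda)\}.
$$

\begin{prop}\label{bounds}
We have $\ 2n-1-h(\lambda)\le\dim\sigma_2(\XX_{2,\lambda})\le 2n-1-\mu(\lambda)$.
\end{prop}

\begin{proof}
The differential of the map $(F_i,G_i)_i\mapsto\prod F_i+\prod G_i$ has image $T_F+T_G$, whose dimension at a general point is $2n-h(\lambda)$. In any characteristic, the rank of the differential of a polynomial map is at most the dimension of the image of the map. This gives the first inequality, which is the easy half of Terracini's Lemma.

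For the second, note first that $N=2n-1-e(\lambda)$. Next, write a point of $C\times C$ as $(F_1P,\,G_1Q)$, where $P$ and $Q$ are nonzero products of forms of degrees $d_2,\dots,d_r$. The fibre of the addition map through this point contains
$$
\big((F_1+HQ)P,\ (G_1-HP)Q\big)\qquad\text{for all }H\in R_{d_1-s}.
$$
So every nonempty fibre has dimension at least $b(\lambda)$, and the image has dimension at most $2n-b(\lambda)$.
\end{proof}

By Bertini's theorem, general plane curves of given degrees are smooth and irreducible, any two of them meet transversally, and no three share a point. We need one more fact about general position.

\begin{lem}\label{collinear}
Let $P=F_2\cdots F_r$ and $Q=G_2\cdots G_r$, with $F_i,G_i\in R_{d_i}$ general. A line containing three points of $\{P=Q=0\}$ is a component of $\{PQ=0\}$.
\end{lem}

\begin{proof}
Fix $P$, and consider the triples of distinct points of $\{P=0\}$ that lie on a line which is not a component of this curve. Each such line carries finitely many triples, so they form a family of dimension at most $2$.

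Requiring each point of a triple to lie on a prescribed curve $\{G_j=0\}$ imposes three linear conditions on $(G_2,\dots,G_r)$. If all three points are assigned to the same linear factor, then their line is a component of $\{Q=0\}$. For any other assignment the three conditions are independent. Since $3>2$, a general $(G_2,\dots,G_r)$ then satisfies them for no triple in the family.
\end{proof}

\section{The main theorem}

We attach to $\lambda$ the integer
$$
w=w(\lambda)=2s-(d+1)=s-d_1-1 .
$$
Substituting $d=d_1+s$ and $D=d_1s+p$ in the definitions gives
\begin{equation}\label{eb}
e(\lambda)=\frac{w(w-1)}2+3s-2p,\qquad
b(\lambda)=\begin{cases} w(w-1)/2&\text{if }w\le1,\\ 0&\text{if }w\ge0.\end{cases}
\end{equation}
In particular,
\begin{equation}\label{diff}
e(\lambda)-b(\lambda)\ge 3s-2p,\qquad\text{with equality if }w\le1 .
\end{equation}

The following statement contains Theorem 3.1 and Proposition 3.2 of \cite{CGGS}.

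\begin{thm}\label{main}
For every $\lambda$ we have $\dim\sigma_2(\XX_{2,\lambda})=2n-1-\mu(\lambda)$. Consequently $\sigma_2(\XX_{2,\lambda})$ is defective precisely when $d_1\ge s$ and $2p-3s>0$, and then
$$
\delta_2=\min\left\{\binom{d_1-s+2}{2},\ 2p-3s\right\}.
$$
\end{thm}

The second assertion follows from the first. Indeed, the first says that
$$
\delta_2=\max\{e(\lambda),b(\lambda)\}-\max\{e(\lambda),0\}.
$$
This is positive exactly when $b(\lambda)>0$ and $b(\lambda)>e(\lambda)$, and it then equals $\min\{b(\lambda),\,b(\lambda)-e(\lambda)\}$. Now $b(\lambda)>0$ means $d_1\ge s$, and in that case $b(\lambda)-e(\lambda)=2p-3s$ by \eqref{diff}.

By Proposition \ref{bounds}, it therefore remains to prove that
\begin{equation}\label{goal}
h(\lambda)\le\mu(\lambda).
\end{equation}

\medskip
\noindent{\it Outline of the proof of \eqref{goal}.} The forms in $T_F\cap T_G$ vanish at the nodes of $F$ and of $G$. If a common line splits off $F_1$ and $G_1$, then $2s=(d+1)+w$ of these points move onto it. Only $d+1$ are needed to force the line to be a component, so for $w>0$ there are $w$ conditions to be recovered. Lemma \ref{line} recovers them at common points of $F_2\cdots F_r$ and $G_2\cdots G_r$ on the line. Lemmata \ref{separate} and \ref{step} show that up to two such points can be chosen so that the recovered conditions are effective. Two will be enough, because for $w\ge3$ the space on which they are imposed has dimension at most one.

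\section{Proof of the main theorem}

Let $\lambda\ne[1,1]$. Let $\lambda'$ be the partition of $d-1$ obtained by lowering $d_1$ by one, deleting it if it becomes zero, and reordering. It still has at least two parts. In passing to $\lambda'$ the number $D$ drops by $s$, so
\begin{equation}\label{erec}
e(\lambda)=e(\lambda')+(d+1)-2s=e(\lambda')-w .
\end{equation}

Choose general products of type $\lambda'$,
$$
F'=F_1'P,\qquad G'=G_1'Q,\qquad\text{where }P=F_2\cdots F_r,\quad Q=G_2\cdots G_r .
$$
Here $F_1'$ and $G_1'$ have degree $d_1-1$, and they are equal to $1$ if $d_1=1$. Put
$$
W=T_{F'}\cap T_{G'}\subset R_{d-1},\qquad \Gamma=\{P=Q=0\}.
$$
Then $\dim W=h(\lambda')$, and $\Gamma$ is a reduced complete intersection of $s^2$ points. For $\Sigma\subset\Gamma$, let $W(\Sigma)$ be the space of forms in $W$ that vanish on $\Sigma$.

\begin{lem}\label{line}
Let $L$ be a line that is not a component of $\{PQ=0\}$, and let $g$ be the number of points of $L\cap\Gamma$. Then
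$$
h(\lambda)\le\dim W(L\cap\Gamma)+\max\{0,\,g-w\}.
$$
\end{lem}

\begin{proof}
Choose coordinates so that $L=\{z=0\}$ and $x$ vanishes at no point of $L\cap\Gamma$. Let $S=k[x,y]$, and denote reduction modulo $z$ by a bar. For general $t\in k$ the products
$$
F=(zF_1')F_2\cdots F_r,\qquad G=\big((z+tx)G_1'\big)G_2\cdots G_r
$$
are admissible of type $\lambda$. Since $R_{d_1}=S_{d_1}+zR_{d_1-1}=S_{d_1}+(z+tx)R_{d_1-1}$, we have
$$
T_F=PS_{d_1}+z\,T_{F'},\qquad T_G=QS_{d_1}+(z+tx)\,T_{G'} .
$$
(This holds also for $d_1=1$, because then $P\in T_{F'}$ and $Q\in T_{G'}$.) As $t\neq0$, every element of $T_F\cap T_G$ can be written as
\begin{equation}\label{meet}
tPA+zU=tQB+(z+tx)V,
\end{equation}
with $(A,B,U,V)\in S_{d_1}\times S_{d_1}\times T_{F'}\times T_{G'}$. So the space of solutions of \eqref{meet} has dimension at least $h(\lambda)$.

Write $QB-PA+xV=E_0+zE_1$, with $E_0\in S_d$ and $E_1\in R_{d-1}$. Both $E_0$ and $E_1$ are linear in $(A,B,V)$ and independent of $t$. Equation \eqref{meet} reads $z(U-V)=t(E_0+zE_1)$, and for $t\ne0$ it is equivalent to the linear system
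$$
E_0=0,\qquad U-V=tE_1 .
$$
The rank of this system at $t=0$ is at most its rank at a general $t$. Hence its space of solutions at $t=0$, namely
$$
\big\{(A,B,V)\in S_{d_1}\times S_{d_1}\times W\ \big|\ x\bar V=\bar PA-\bar QB\big\},
$$
also has dimension at least $h(\lambda)$.

Project this space to $W$. At a point of $L\cap\Gamma$ the forms $P$ and $Q$ vanish and $x$ does not, so the image lies in $W(L\cap\Gamma)$. The kernel consists of the pairs $(A,B)$ with $\bar PA=\bar QB$. Since $\Gamma$ is finite and reduced, so is $L\cap\Gamma$, and therefore $\Delta=\gcd(\bar P,\bar Q)$ has degree $g$. The kernel thus consists of the multiples of $(\bar Q/\Delta,\bar P/\Delta)$ by binary forms of degree $d_1-(s-g)=g-w-1$. Its dimension is $\max\{0,g-w\}$.
\end{proof}

The next lemma supplies the points through which we shall draw $L$.

\begin{lem}\label{separate}
Let $0\ne V\in W$, and let $K$ be a nonzero form of degree at most $w$. Then $KV$ does not vanish on all of $\Gamma$.
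\end{lem}

\begin{proof}
Suppose that it does. By Max Noether's theorem the ideal of the transversal intersection $\Gamma$ is $(P,Q)$. So $KV=AP+BQ$, where $A$ and $B$ have degree $\deg K+d_1-1\le s-2$.

At a point where two factors of $F'$ vanish, $V$ and $P$ vanish and $Q$ does not. Hence $B$ vanishes there. For $i\ge2$, the irreducible curve $\{F_i=0\}$ contains $d_i(d-1-d_i)\ge d_i(s-1)$ such points, so $F_i$ divides $B$ by B\'ezout's theorem. Then $P$, which has degree $s$, divides $B$, and so $B=0$. By symmetry $A=0$, which contradicts $KV\neq0$.
\end{proof}

\begin{lem}\label{step}
We have $\ h(\lambda)\le\max\big\{0,\ h(\lambda')-\min\{w,2\}\big\}$.
\end{lem}

\begin{proof}
If $w\le0$ or $W=0$, apply Lemma \ref{line} to a general line, which misses $\Gamma$.

Otherwise Lemma \ref{separate}, with $K=1$, gives a point $\xi\in\Gamma$ with $\dim W(\xi)=h(\lambda')-1$. If $w=1$ or $W(\xi)=0$, apply Lemma \ref{line} to a general line through $\xi$.

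In the remaining case $w\ge2$, and there is a nonzero $V\in W(\xi)$. Let $K$ be the product of the linear factors of $PQ$ that vanish at $\xi$, with $K=1$ if there are none. Then $\deg K\le2$, so Lemma \ref{separate} gives a point $\eta\in\Gamma$ at which neither $V$ nor $K$ vanishes. Since $V(\eta)\ne0$, we have $\eta\ne\xi$ and $\dim W(\xi,\eta)=h(\lambda')-2$. Since $K(\eta)\ne0$, the line $L$ through $\xi$ and $\eta$ is not a component of $\{PQ=0\}$. Thus $L\cap\Gamma=\{\xi,\eta\}$ by Lemma \ref{collinear}, and we apply Lemma \ref{line} to $L$.
\end{proof}

Finally, $\mu$ satisfies the opposite inequality.

\begin{lem}\label{numbers}
(i) $\mu(\lambda')-w\le\mu(\lambda)$.

(ii) If $w\ge3$, then $\mu(\lambda')\le1$.
\end{lem}

\begin{proof}
Since $w=d-2d_1-1$, we have $w(\lambda')=w+1$ if $d_1>d_2$, and $w(\lambda')=w-1$ if $d_1=d_2$. In particular $b(\lambda')=0$ whenever $w\ge1$.

(i) By \eqref{erec}, it is enough to show that $b(\lambda')-w\le\mu(\lambda)$. This is clear for $w\ge1$, so let $w\le0$. If $d_1>d_2$, then $b(\lambda')-w=b(\lambda)$ by \eqref{eb}. If $d_1=d_2=a$, then $d_3+\dots+d_r=w+1\le1$, so $\lambda'$ is $[a,a-1]$, $[a,a-1,1]$ or $[1,1]$. Each of these partitions has $p\le s$. Hence $b(\lambda')\le e(\lambda')$ by \eqref{diff}, and $b(\lambda')-w\le e(\lambda)$.

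(ii) Every part $d_i'$ of $\lambda'$ satisfies $d-1-d_i'\ge s-1=(d+w-1)/2\ge(d+2)/2$. Therefore
$$
e(\lambda')=\binom{d+1}{2}-\sum_i d_i'(d-1-d_i')\le\frac{d(d+1)}2-\frac{(d-1)(d+2)}2=1 .
$$
As $b(\lambda')=0$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove \eqref{goal} by induction on $d$. For $\lambda=[1,1]$ and general $F,G$, the space $T_F\cap T_G$ consists of the conics through two distinct points, so $h(\lambda)=4=e(\lambda)$. For any other $\lambda$, Lemma \ref{step} and the induction hypothesis give
$$
h(\lambda)\le\max\big\{0,\ \mu(\lambda')-\min\{w,2\}\big\}.
$$
Since $\mu(\lambda)\ge0$, the right-hand side is at most $\mu(\lambda)$, by Lemma \ref{numbers}(i) if $w\le2$ and by Lemma \ref{numbers}(ii) if $w\ge3$.
\end{proof}

\section{A pictorial description of the induction}

The diagram below is not needed for the proof. It shows how the induction reaches the twelve partitions, printed in bold, that are computed in \cite[Lemmata 4.4 and 4.6]{CGGS}. A partition is written as the string of its parts, with $h$ as a subscript, and the arrow from $\lambda'$ to $\lambda$ is labelled by $w(\lambda)$.
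\begin{align*}
&[11]_4\xrightarrow{0}[111]_4\xrightarrow{1}[1111]_3\xrightarrow{2}[11111]_1\xrightarrow{1}[\mathbf{21111}]_0\\
&[1111]_3\xrightarrow{0}[2111]_3\xrightarrow{1}[\mathbf{2211}]_2\xrightarrow{2}[\mathbf{2221}]_0\\
&[\mathbf{2211}]_2\xrightarrow{0}[3211]_2\xrightarrow{1}[\mathbf{3311}]_1\xrightarrow{0}[4311]_1\xrightarrow{1}[\mathbf{4411}]_0\\
&[111]_4\xrightarrow{-1}[211]_5\xrightarrow{0}[221]_5\xrightarrow{1}[\mathbf{222}]_4\xrightarrow{0}[322]_4\xrightarrow{1}[\mathbf{332}]_3\\
&[\mathbf{332}]_3\xrightarrow{2}[\mathbf{333}]_1\xrightarrow{1}[\mathbf{433}]_0\\
&[\mathbf{332}]_3\xrightarrow{0}[432]_3\xrightarrow{1}[\mathbf{442}]_2\xrightarrow{0}[542]_2\xrightarrow{1}[\mathbf{552}]_1\xrightarrow{0}[652]_1\xrightarrow{1}[\mathbf{662}]_0
\end{align*}
The values agree with those of \cite{CGGS}. Each bold partition is reached by an arrow labelled $1$ or $2$, that is, by a line through one or two points of $\Gamma$.

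\section{Further remarks}

The same formulas tell us when a general ternary form is a sum of two $\lambda$-reducible forms. The answer is due to \cite[Proposition 6.1]{CGGS}.

\begin{prop}
We have $\sigma_2(\XX_{2,\lambda})=\PP^N$ exactly when $3s-2p\ge0$ or $\lambda=[2,2,2,1]$.
\end{prop}

\begin{proof}
By Theorem \ref{main}, the equality holds exactly when $e(\lambda)\ge b(\lambda)$. This is so if $3s-2p\ge0$, by \eqref{diff}, and also for $[2,2,2,1]$, where both numbers are zero.

Conversely, suppose that $e(\lambda)\ge b(\lambda)$ and $3s-2p<0$. Then $w\ge2$ by \eqref{diff}. If $w\ge3$, then \eqref{erec} and Lemma \ref{numbers}(ii) give $e(\lambda)\le1-w<0$, which is impossible. So $w=2$, and $e(\lambda)=0$ by \eqref{eb}. Now $d=2d_1+3=2s-3$, and hence
$$
0=e(\lambda)=\binom{d+2}{2}-\sum_i d_i(s+d_1-d_i)=1-\sum_i d_i(d_1-d_i).
$$
This forces $d_1=2$, with exactly one part equal to $1$. Since $d=7$, we get $\lambda=[2,2,2,1]$.
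\end{proof}

For higher secant varieties, a dimension formula is proposed in \cite[Conjecture 1.1]{CGGHMNS}. Our argument uses the complete intersection $\Gamma$ of two curves, and we do not know whether it has an analogue for three or more.

\end{document}
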